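# A short proof of Uhlenbeck compactness and transversality for PU(2) monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Feehan and Leness on holonomy-perturbed PU(2) monopoles: the existence of an Uhlenbeck compactification, and generic transversality on every stratum for smooth parameters. The main new step is a direct proof that a locally reducible monopole with nonzero spinor is globally reducible.

## 1. Introduction

Theorems A and B below are Theorems 1.1 and 1.3 of Feehan and Leness [FL]. As far as I know, theirs is the only proof of these statements.

For equations without holonomy perturbations, Teleman [Te] proved compactness independently, following the instanton argument of [DK, §4.4]. Feehan [Fe] and Teleman [Te] obtained generic smoothness for such equations by also varying the metric. That route needs a further, difficult argument to exclude rank-one spinors, and [Fe] still relies on the unique continuation theorem of [FL].

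The theorems are therefore not new. The simplifications are as follows.

1. **Local reducibility implies global reducibility** (§5). Transversality hinges on this fact. The proof in [FL, §5.3] uses radial gauge, an evolution equation on geodesic spheres, the Agmon–Nirenberg theorem and a patching argument for stabilizers. That method is still used for related equations [Gu]. We observe that three determinants formed from the spinor satisfy a *linear* elliptic system.
2. **The non-local part of the linearization is a limit of parameter variations** (§6). It can be discarded before the cokernel is studied.
3. **One surgery at each bubble** gives both the integrality of its mass and the extension of the limit (§4). Only the connection is cut, and local gauges are patched by one formula on a finite cover. We need no separate removable singularity theorem and no critical-exponent theory for the coupled system.
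4. **Smooth parameters are treated directly**, without passing through $C^r$ parameters or using compactness.

Several ingredients are borrowed. The spinor bound is the usual Seiberg–Witten argument, as in [FL, Te]. Cutting off a connection and taking a weak limit in Coulomb gauge comes from [DK]. That bounds on $F_A$ and $F_A^+$ should suffice for compactness is remarked in [FL, §4.6]. Lemmas 2 and 4 use standard devices. For rank-one spinors, one of our determinants is the second fundamental form studied in [Te]. The dimension bound for zero sets is due to Bär [Bä].

No lemma of [FL] is used. Apart from standard linear analysis, Sard's theorem and the index theorem, we quote three results.

**Coulomb gauge** ([Uh]; [DK, §2.3]). Let $k\ge3$. An $H^k$ connection on a closed Euclidean 4-ball with small $\|F\|_{L^2}$ has an $H^{k+1}_{\rm loc}$ trivialization over the interior in which its connection form satisfies
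$$d^*a=0,\qquad \|a\|_{L^4}+\|\nabla a\|_{L^2}\le C\|F\|_{L^2}.$$

**Aronszajn's theorem** [Ar]. Let $y$ be a $C^2$ vector-valued function on a connected Riemannian manifold with $|\Delta y|\le C(|y|+|\nabla y|)$ locally. If $y$ vanishes to infinite order at a point, then $y\equiv0$.

**Slices** ([FU, Ch. 3]; [Pa] for pairs). The gauge action has smooth slices at irreducible connections, and at irreducible pairs with nonzero spinor. The corresponding quotients are Hausdorff, second countable Hilbert manifolds.

## 2. The equations and the theorems

Let $X$ be a closed, connected, oriented Riemannian 4-manifold with a spin$^c$ structure $(\rho,W^\pm)$ and a spin$^c$ connection. Let $E$ be a Hermitian rank-two bundle, with a fixed smooth connection on $\det E$. Fix $k\ge3$. Write $H^m=L^2_m$, and $H^m_A$ for the norm defined by $\nabla_A$.

All bundles have the same determinant as $E$, and all isomorphisms are unitary of determinant one. Such bundles, whether smooth or of class $H^{k+1}$, are classified by $c_2$. Let $E_{-\ell}$ be the one with $c_2=c_2(E)-\ell$. The gauge group is generated by the $H^{k+1}$ automorphisms and the constants $S^1$.

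All connections induce the fixed one on the determinant. Locally we identify a connection with its $\mathfrak{su}(2)$ part, and $F_A$ is the trace-free curvature. A connection is *reducible* if it has a parallel line subbundle. For a connection on $E$,
$$\|F_A^-\|_{L^2}^2-\|F_A^+\|_{L^2}^2=8\pi^2\kappa(E),\qquad \kappa=c_2-\tfrac14c_1^2. \tag{1}$$

A *triple* $z=(A,\Phi,\mathbf x)$ of level $\ell$ consists of an $H^k$ connection on $E_{-\ell}$, an $H^k$ section of $W^+\otimes E_{-\ell}$, and a point $\mathbf x\in\operatorname{Sym}^\ell X$. Put
$$\mu_z=|F_A|^2dV+8\pi^2\sum_{x\in\mathbf x}\delta_x,\qquad q(\Phi)=\rho^{-1}(\Phi\otimes\Phi^*)_{00},$$
where $(\cdot)_{00}$ is the orthogonal projection to $\mathfrak{su}(W^+)\otimes\mathfrak{su}(E_{-\ell})$.

### The perturbations

We follow [FL, §§2.5.2, 4.5.2]. Fix $0<\varepsilon_0^2<8\pi^2$ and disjoint geodesic balls $B(x_j,4R)$, $1\le j\le N_b$. Put $B_j=B(x_j,R)$, $Y_j=\bar B(x_j,2R)$ and $d_j=\operatorname{dist}(\cdot,x_j)$. Let $\beta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac12]$, and positive exactly on $(-\infty,1)$. For $l=1,2,3$ and $\alpha\in\mathbb N$, set
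$$\beta_j(z)=\beta\Big(\varepsilon_0^{-2}\int\beta(d_j/4R)\,d\mu_z\Big),\qquad 
\mathfrak m_{jl\alpha}(z)=\beta_j(z)\,\chi_{j\alpha}(A)\,\beta(d_j/R)\,h_{jl\alpha}(A).$$
The $h_{jl\alpha}$ are smoothed holonomy sections and the $\chi_{j\alpha}$ are cutoff functions. They are chosen, together with weights $\delta_\alpha>0$, so that the following conditions hold.

- **(H1)** Both $\chi_{j\alpha}(A)\ge0$ and $h_{jl\alpha}(A)\in H^{k+1}(B_j,\mathfrak{su}(E_{-\ell}))$ depend smoothly and equivariantly on $A|_{Y_j}$.
- **(H2)** If $\chi_{j\alpha}(A)>0$, the three sections $h_{jl\alpha}(A)$ form a frame over $B_j$. If $A|_{Y_j}$ is irreducible, then $\chi_{j\alpha}(A)>0$ for some $\alpha$.
- **(H3)** The sections $\delta_\alpha\mathfrak m_{jl\alpha}(z)$ are bounded in $H_A^{k+1}$, uniformly in $z$ and $\alpha$. Over each smooth stratum of $\operatorname{Sym}^\ell X$, their $z$-derivatives of any fixed order are locally bounded, uniformly in $\alpha$.

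Only these conditions are used. The appendix recalls the holonomy construction and verifies them.

A *parameter* is a family $p=(\tau_0,\vartheta_0,(\tau_{jl\alpha}),(\vartheta_{jl\alpha}))$ of smooth sections $\tau$ of $\mathfrak{gl}(\Lambda^+)$ and smooth complex 1-forms $\vartheta$, such that
$$\|\tau_0\|_{C^r}+\|\vartheta_0\|_{C^r}+\sum\delta_\alpha^{-1}\big(\|\tau_{jl\alpha}\|_{C^r}+\|\vartheta_{jl\alpha}\|_{C^r}\big)<\infty\quad\text{for all }r.$$
The parameters form a separable Fréchet space $\mathcal P$. Put
$$P_z=\tau_0\otimes1+\sum\tau_{jl\alpha}\otimes\operatorname{ad}\mathfrak m_{jl\alpha}(z),\qquad Q_z=\rho(\vartheta_0)\otimes 1+\sum\rho(\vartheta_{jl\alpha})\otimes\mathfrak m_{jl\alpha}(z).$$
The equations are
$$\mathfrak S_p(z):=\big(F_A^+-(1+P_z)q(\Phi),\ D_A\Phi+Q_z\Phi\big)=0. \tag{2}$$

Fix a constant $C_0>0$. We call $p$ *admissible* if, for all $z$,
$$|P_z|_{\rm op}\le\tfrac12,\qquad |Q_z|+|\nabla_AQ_z|\le C_0 .$$
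This is the standing assumption of [FL, §§2.5.2, 4], where the constants are $1/64$ and $1$. By Kato's and Sobolev's inequalities, the $H^{k+1}_A$ norm controls $\sup(|s|+|\nabla_As|)$ uniformly in $A$. Hence the admissible parameters form a closed convex neighbourhood of $0$.

Let $\mathbf M_\ell$ be the set of gauge classes of solutions of level $\ell$, and let $IM=\bigcup_{\ell\ge0}\mathbf M_\ell$. The *Uhlenbeck topology* is defined by the following convergence. We say $[z_n]\to[z]$ if $\mu_{z_n}\to\mu_z$ weakly and, for suitable representatives, there are $H^{k+1}_{\rm loc}$ isomorphisms $u_n$ over $X\setminus\mathbf x$ with $u_n(A_n,\Phi_n)\to(A,\Phi)$ in $H^k_{\rm loc}$.

**Theorem A.** *There is a constant $K$, depending only on the metric, the curvatures of the fixed connections and $c_2(E)$, with the following property. For admissible $p$, every solution has $\mu_z(X)\le K$, so $\mathbf M_\ell=\emptyset$ for $\ell>N_p:=\lceil K/8\pi^2\rceil$, and $IM$ is compact and metrizable.*

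*In particular, the closure of $\mathbf M_0$ in $\bigcup_{\ell\le N}\mathbf M_\ell$ is compact, Hausdorff, second countable and independent of $N\ge N_p$.*

Since $K$ does not depend on $N_b$, we may fix $N_b>K/\varepsilon_0^2$, as in [FL].

**Theorem B.** *For all admissible $p$ outside a first-category subset of $\mathcal P$, the following holds for every $\ell\ge0$ and every smooth stratum $\Sigma\subset\operatorname{Sym}^\ell X$. The points of $\mathbf M_\ell$ with $A$ irreducible, $\Phi\not\equiv0$ and $\mathbf x\in\Sigma$ are cut out transversely. They form a smooth manifold of dimension*
$$-2p_1-\tfrac32\big(e(X)+\sigma(X)\big)+\tfrac12p_1+\tfrac12\big((c_1(W^+)+c_1(E))^2-\sigma(X)\big)-1+\dim\Sigma,$$
*where $p_1=p_1(\mathfrak{su}(E_{-\ell}))$.*

## 3. Four lemmas

**Lemma 1.** *For admissible $p$, the quantities $\sup|\Phi|$, $\sup|F_A^+|$ and $\mu_z(X)$ are bounded over all solutions, in terms of the data in Theorem A.*

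*Proof.* Let $\Theta=(\Phi\otimes\Phi^*)_{00}$, and let $\lambda_1,\lambda_2$ be the singular values of $\Phi$ at a point. In the Hilbert–Schmidt norm,
$$|\Theta|^2=\tfrac54|\Phi|^4-\lambda_1^4-\lambda_2^4\ge\tfrac14|\Phi|^4. \tag{3}$$
So $\langle\rho(F_A^+)\Phi,\Phi\rangle=\langle\rho(1+P_z)\rho^{-1}\Theta,\Theta\rangle\ge\frac18|\Phi|^4$.

The Weitzenböck formula says that $D_A^*D_A-\nabla_A^*\nabla_A-\rho(F_A^+)$ is a fixed curvature endomorphism of $W^+$. Since $D_A\Phi=-Q_z\Phi$, the function $f=|\Phi|^2$ satisfies
$$\tfrac12d^*df+|\nabla_A\Phi|^2\le Cf+C|\Phi||\nabla_A\Phi|-\tfrac18f^2.$$
Hence $d^*df\le\frac14f(C'-f)$. Multiplying by $(f-C')_+$ and integrating gives $f\le C'$. This bounds $F_A^+$. By (1), $\mu_z(X)=8\pi^2\kappa(E)+2\|F_A^+\|^2_{L^2}$. ∎

In the next two lemmas, $d^*$ is Euclidean, while self-duality refers to the given metric $g$.

**Lemma 2.** *There is $\varepsilon>0$ with the following property. On the unit ball $B\subset\mathbb R^4$, let $g$ be $\varepsilon$-close to the Euclidean metric in $C^0$. Let $a\in H^1$ be a connection form with $d^*a=0$, $\|a\|_{L^4}\le\varepsilon$ and $|F_a^+|\le M$. Then for $B'\Subset B$,*
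$$\|a\|_{W^{1,6}(B')}\le C_{B'}(t+t^2),\qquad t=\|a\|_{L^4}+M.$$

*Proof.* Let $\pi_0,\pi_g$ be the Euclidean and $g$-self-dual projections. Outside $B$ put $a=0$ and $\pi_g=\pi_0$. Let $G$ be convolution with the fundamental solution of $d^*\oplus\pi_0d$. By the Calderón–Zygmund and Sobolev inequalities, $\nabla G$ is bounded on $L^r$ for $1<r<\infty$, and $G$ maps $L^2\to L^4$ and $L^3\to L^{12}$.

Define $\mathcal Db=(d^*b,\ \pi_0\pi_g(db+a\wedge b))$. Then $\mathcal DG=1+T$, where
$$|Tf|\le C(\varepsilon|\nabla Gf|+|a||Gf|).$$
For small $\varepsilon$, we have $\|T\|\le\frac12$ on both $L^2$ and $L^3$.

Let $b=\zeta a$ with $\zeta\in C_c^\infty(B)$. Then $b=Gf$ with $f\in L^2$, and $|\mathcal Db|\le C_\zeta(|a|+M)1_B$. The series $f=\sum(-T)^n\mathcal Db$ thus converges in $L^3$ as well as in $L^2$. So $a$ is locally bounded in $L^{12}$ by $Ct$.

Now delete the term $a\wedge b$ from $\mathcal D$. The new $T$ is small on $L^2$ and $L^6$, and the new $\mathcal Db$ has $L^6$ norm at most $C(t+t^2)$. The same series gives the result. ∎

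**Lemma 3.** *On a coordinate ball, let $(a,\Phi)$ solve (2) weakly, with given coefficients $P,Q\in L^\infty\cap H^{k+1}_A$. Suppose that $a\in W^{1,6}$, $d^*a=0$ and $\Phi\in L^\infty$. Then $(a,\Phi)\in H^{k+1}_{\rm loc}$, with interior bounds in terms of these norms. If $P=\tau_0\otimes1$ and $Q=\rho(\vartheta_0)\otimes1$, then $(a,\Phi)$ is smooth.*

*Proof.* All spaces are local. Since $W^{1,6}\subset C^0$, the Dirac equation gives $\Phi\in W^{1,6}$.

Suppose $(a,\Phi)\in H^m$, with $1\le m\le k$. Multiplication by $a$ preserves $H^r$ for $0\le r<m$: use $a\in W^{1,6}$ if $r\le1$, and $m\ge3$ otherwise. From $\nabla=\nabla_A-a$, induction on $r$ gives $\nabla_A^iP\in H^r$ whenever $i+r\le m$. So $P\in H^m$, and likewise $Q\in H^m$.

Since $H^m\cap L^\infty$ is an algebra, the equations put $(d^*+d^+)a$ and $D\Phi$ in $H^m$, where $D$ is the Dirac operator for $a=0$. Ellipticity gives $(a,\Phi)\in H^{m+1}$. In the last case of the lemma, the induction continues for all $m$. ∎

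If $u$ carries a connection form $a$ to $a'$, then
$$du=ua-a'u. \tag{4}$$

**Lemma 4.** *Let bundles with connection $(E_n,A_n)$ have trivializations $\sigma_i^n$ over a fixed finite open cover $\{U_i\}$ of a 4-manifold. Suppose the connection forms converge in $C^0_{\rm loc}$ on each overlap $U_i\cap U_j$, $i\ne j$. Then, along a subsequence, the transition functions converge in $C^1_{\rm loc}$ to those of a bundle $E_\infty$. Over any compact set there are, for large $n$, isomorphisms $u_n:E_n\to E_\infty$ whose local matrices tend to $1$ in $C^1_{\rm loc}$.*

*The same holds with $(H^k,H^{k+1})$ in place of $(C^0,C^1)$.*

*Proof.* The convergence $g^n_{ij}\to g_{ij}$ follows from (4), Arzelà–Ascoli and bootstrapping. Let $\sigma_i$ be the trivializations of $E_\infty$ and $\{\psi_i\}$ a partition of unity. Put
$$v_n=\sum_i\psi_i\,\sigma_i^{-1}\sigma_i^n .$$
Over $U_j$ its matrix is $\sum_i\psi_ig_{ji}g^n_{ij}$, which tends to $1$. A real linear combination of $SU(2)$ matrices is a quaternion, hence a nonnegative multiple of an $SU(2)$ matrix. Take $u_n=v_n/\sqrt{\det v_n}$. ∎

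## 4. Proof of Theorem A

The mass bound is Lemma 1. Let $z_n=(A_n,\Phi_n,\mathbf x_n)$ be solutions. We pass to subsequences freely. So assume that they live on one bundle $E'$, that $\mathbf x_n\to\mathbf x'$, and that $|F_{A_n}|^2dV\to\nu$ weakly.

**Step 1: surgery.** Let $x$ be an atom of $\nu$, of mass $m_x$. Choose $r_n\to0$ so slowly that the energies of $A_n$ on $B(x,r_n)$ and on $B(x,4r_n)$ both tend to $m_x$. Rescale the annulus between these balls to $\{1<|y|<4\}$. There the metrics tend to the Euclidean one, $\|F\|_{L^2}\to0$, and $\|F^+\|_{L^\infty}=O(r_n^2)$.

Cover $\{\frac32\le|y|\le\frac72\}$ by finitely many balls and choose Coulomb gauges. By Lemma 2, the connection forms tend to $0$ in $C^0_{\rm loc}$. The limit bundle in Lemma 4 is then flat. It has a parallel trivialization, since the annulus is simply connected. Hence $E'$ has trivializations near the neck $\{2\le|y|\le3\}$ in which the connection forms $b_n$ tend to $0$ uniformly. Extend these trivializations over the punctured ball $\{0<|y|\le3\}$, which retracts onto the neck.

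Let $E'_n$ be the extension of $E'|_{X\setminus\{x\}}$ over $x$ defined by the $n$th trivialization. Take a cutoff $\zeta$ equal to $0$ near $|y|=2$ and to $1$ near $|y|=3$. Define $A'_n$ on $E'_n$ to be trivial for $|y|\le2$, equal to $\zeta b_n$ on the neck, and equal to $A_n$ elsewhere. On the neck,
$$F_{\zeta b_n}=\zeta F_{b_n}+d\zeta\wedge b_n+(\zeta^2-\zeta)\,b_n\wedge b_n\to0\quad\text{in }L^2 .$$
By (1) and the bound on $F^+_{A_n}$,
$$8\pi^2\big(c_2(E')-c_2(E_n')\big)=\int_{B(x,3r_n)}\big(|F^-_{A_n}|^2-|F^+_{A_n}|^2\big)+o(1)\longrightarrow m_x .$$
Thus $m_x=8\pi^2k_x$ for a positive integer $k_x$, and the set $S$ of atoms is finite.

Now perform the surgery at all points of $S$, keeping the notation $(E_n',A_n')$. For large $n$, $c_2(E_n')=c_2(E')-\sum k_x$. The measures $|F_{A_n'}|^2dV$ converge to $\nu'=\nu-\sum m_x\delta_x$, which has no atoms.

**Step 2: the limit.** We first note two facts about the perturbations. If $Y_j$ meets $S$, then $\beta_j(z_n)=0$ for large $n$, because $8\pi^2>\varepsilon_0^2$. If $Y_j$ misses $S$, then the $\mathfrak m_{jl\alpha}$ are supported away from $S$. So all holonomy terms vanish on a fixed neighbourhood of $S$ for large $n$.

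Cover $X$ by finitely many small balls $U_i$ with $\nu'(\bar U_i)$ small, so that each point of $S$ lies in only one ball. Put $A'_n$ in Coulomb gauge on each $U_i$. The forms $a_i^n$ are bounded in $H^1(U_i)$ and small in $L^4$.

On any compact subset of $U_i\setminus S$, we eventually have $A_n'=A_n$. There Lemmas 1–3 and (H3) bound $(a_i^n,\Phi_n)$ in $H^{k+1}$. So we may assume that $(a_i^n,\Phi_n)\to(a_i,\phi_i)$ in $H^k_{\rm loc}(U_i\setminus S)$, and that $a_i^n\to a_i$ weakly in $H^1(U_i)$.

The limit $a_i$ satisfies the hypotheses of Lemma 2 on the *whole* ball. Hence $a_i\in W^{1,6}_{\rm loc}(U_i)$. On a punctured neighbourhood of $x\in S$, the limit pair solves (2) without holonomy terms. The Dirac equation holds weakly across $x$, because $\phi_i$ is bounded and a cutoff $\zeta_r$ at radius $r$ has $\int|d\zeta_r|=O(r^3)$. By Lemma 3, $(a_i,\phi_i)$ is smooth near $x$.

The overlaps miss $S$, so Lemma 4 applies on $X$. It gives a bundle $E_\infty$ and isomorphisms $u_n:E'_n\to E_\infty$. The local limits define an $H^k$ pair $(A,\Phi)$ on $E_\infty$. Since $E_n'=E'$ off $S$, we obtain
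$$u_n(A_n,\Phi_n)\to(A,\Phi)\quad\text{in }H^k_{\rm loc}(X\setminus S).$$

**Step 3: the limit equation.** Put $\mathbf x=\mathbf x'+\sum k_xx$. Then $c_2(E_\infty)=c_2(E)-|\mathbf x|$, so $z=(A,\Phi,\mathbf x)$ is a triple. The measures $\nu'$ and $|F_A|^2dV$ agree off $S$ and give $S$ no mass. Hence $\mu_{z_n}\to\mu_z$, and $\beta_j(z_n)\to\beta_j(z)$.

If $Y_j$ meets $S$, then $\mathfrak m_{jl\alpha}$ vanishes at $z$, and at $z_n$ for large $n$. Otherwise $u_n\mathfrak m_{jl\alpha}(z_n)u_n^{-1}\to\mathfrak m_{jl\alpha}(z)$ by (H1). By (H3), we may pass to the limit in the series for $P$ and $Q$. So $z$ solves (2), and $IM$ is sequentially compact.

**Step 4: a metric.** Put
$$w_z(x)=\int_0^1\big(1-\mu_z(B(x,r))\big)_+\,dr .$$
This function is 1-Lipschitz and vanishes exactly on $\mathbf x$. If $\mu_{z_n}\to\mu_z$, then $w_{z_n}\to w_z$ pointwise by dominated convergence, hence uniformly.

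Let $d_0$ metrize weak convergence of measures of mass at most $K$. Set
$$d(z,z')=d_0(\mu_z,\mu_{z'})+\inf_u\,\sup\,\min\big\{w_z+w_{z'},\ |w_z-w_{z'}|+|u(A,\Phi)-(A',\Phi')|\big\}.$$
Here $u$ runs over $S^1$-multiples of $H^{k+1}_{\rm loc}$ isomorphisms defined off a finite set, and the supremum is over the domain of $u$. Inverting and composing isomorphisms shows that $d$ is symmetric and satisfies the triangle inequality.

Suppose $d(z,z')=0$. Then $\mu_z=\mu_{z'}$, so $\mathbf x=\mathbf x'$. By (4), a minimizing sequence $u_n$ is uniformly Lipschitz on each compact subset of $X\setminus\mathbf x$, for large $n$. A subsequential limit carries $(A,\Phi)$ to $(A',\Phi')$. By (4) again, it extends over $\mathbf x$ and lies in $H^{k+1}$. So $d$ is a metric on $IM$.

Uhlenbeck convergence implies $d$-convergence: use the first entry of the minimum where $w_z$ is small, and the second elsewhere. Thus the identity from $IM$ to $(IM,d)$ is continuous. By sequential compactness it is also closed. Hence $IM$ is a compact metric space. ∎

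## 5. Local reducibility implies global reducibility

**Proposition 5.** *Let $(A,\Phi)$ be a smooth solution on $X$ of*
$$F_A^+=\tau q(\Phi),\qquad D_A\Phi+\rho(\vartheta)\Phi=0,$$
*where $\tau$ is an automorphism of $\Lambda^+$ and $\Phi\not\equiv0$. If $A$ is reducible on a nonempty open set, then it is reducible on $X$.*

*Proof.* **(a) The zero set $Z$ of $\Phi$ lies in a countable union of surfaces.** We follow [Bä]. By Aronszajn's theorem, each zero $x$ has finite order $m$. In local coordinates and frames, choose a derivative $\Psi=\partial^\gamma\Phi$ of order $m-1$ with $d\Psi(x)\ne0$. Then $\Psi(x)=0$, and differentiating the Dirac equation gives
$$\sum_i\rho(dx^i)\,\partial_i\Psi(x)=0.$$
If $d\Psi(x)=\xi\otimes w$ had real rank one, we would get $\rho(\xi)w=0$, which is impossible. So two real components of $\Psi$ cut out a smooth surface through $x$. There are only countably many choices of chart, $\gamma$ and components.

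Let $U$ be the open set of points of $X\setminus Z$ near which $\Phi$ lies in $W^+\otimes L$ for some parallel line subbundle $L$.

**(b) $U$ is nonempty.** Where $A$ is reducible, write $\Phi=\phi_1\otimes e_1+\phi_2\otimes e_2$ in a unitary frame adapted to the parallel splitting. Since $F_A^+$ is diagonal and $\tau$ is invertible, the trace-free part of $\phi_1\otimes\phi_2^*$ vanishes. This endomorphism has rank at most one, so it is zero. Near a point outside $Z$, one of the $\phi_i$ is nowhere zero, and the other therefore vanishes.

**(c) $U$ is closed in $X\setminus Z$.** Any point of $X\setminus Z$ lies in a coordinate ball with a frame of $W^+$ in which $\Phi=(s,t)$, where $s,t$ are sections of $E$ and $s$ is nowhere zero. Trivialize $\det E$, and let $\nabla$ be the $SU(2)$ part of $A$. The determinant is then a parallel skew form $\omega:E\times E\to\mathbb C$. Consider
$$f=\omega(s,t),\qquad b_s=\omega(s,\nabla s),\qquad b_t=\omega(s,\nabla t).$$
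A point of the ball belongs to $U$ exactly when $y=(f,b_s,b_t)$ vanishes near it.

Work over the ring of smooth complex functions on the ball. Let $I$ be the ideal generated by the components of $y$. Let $\mathcal M$ be the module generated by $s,t,\nabla_is,\nabla_it$. By definition, $\omega(s,\mathcal M)\subset I$. Choose a section $e$ with $\omega(s,e)=1$. The identity
$$\omega(m,m')=\omega(m,e)\,\omega(s,m')-\omega(m',e)\,\omega(s,m)$$
shows that $\omega(\mathcal M,\mathcal M)\subset I$.

Let $r\in\{s,t\}$. By the curvature equation, each component of $F_A^+$ is a combination of the identity and of endomorphisms $r'\langle\,\cdot\,,r''\rangle$ with $r',r''\in\{s,t\}$. So the components of $F_A^+r$ lie in $\mathcal M$. The Weitzenböck formula and the Dirac equation then give $\nabla^*\nabla r\in\mathcal M$, since all their other coefficients act only on the spinor factor. Consequently
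$$\begin{aligned}
df&=\omega(\nabla s,t)+\omega(s,\nabla t),\\
d^+b_r&=\sum\omega(\nabla_is,\nabla_jr)\,(dx^i\wedge dx^j)^++\omega(s,F_A^+r),\\
d^*b_r&=-\sum g^{ij}\omega(\nabla_is,\nabla_jr)+\omega(s,\nabla^*\nabla r)
\end{aligned}$$
all have their components in $I$.

On 1-forms, $\Delta=dd^*+2d^*d^+$. One more differentiation therefore gives $|\Delta y|\le C(|y|+|\nabla y|)$ locally. By Aronszajn's theorem, the ball lies in $U$ as soon as it meets $U$.

**(d) The splitting extends over $Z$.** On $U$, the line $L$ is determined by $\Phi$. Let $\pi$ be the orthogonal projection onto $L$ over $U$, and zero elsewhere. It is bounded, and by (c) it is parallel on $X\setminus Z$. By (a), almost every line in each coordinate direction misses $Z$. So $\nabla_A\pi=0$ weakly on $X$, and $\pi$ agrees almost everywhere with a smooth parallel endomorphism. By (b), this is a projection of rank one. ∎

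## 6. Proof of Theorem B

We regard $\mathfrak S_p$ as a smooth map into $H^{k-1}$.

**Proposition 6.** *Let $p$ be admissible, and let $z$ be a solution with $A$ irreducible and $\Phi\not\equiv0$. Then the derivative of $\mathfrak S$ with respect to $(p,A,\Phi)$ is onto.*

*Proof.* **(a) There is an active ball.** Call $j$ *active* if $\beta_j(z)\chi_{j\alpha}(A)>0$ for some $\alpha$. Since $\mu_z(X)<N_b\varepsilon_0^2$, some $\beta_j(z)$ is positive.

Suppose no index is active. Then $A$ is reducible on that $Y_j$, by (H2), and all holonomy terms vanish on $X$. By Lemmas 2 and 3, the pair is smooth in local Coulomb gauges, and by (4) the transition functions are smooth. Proposition 5, with $\tau=1+\tau_0$, makes $A$ reducible. This is a contradiction.

**(b) Removing the non-local terms.** The derivative in $(A,\Phi)$ is
$$(a,\phi)\mapsto \mathcal L(a,\phi)+\big(-\dot Pq(\Phi),\ \dot Q\Phi\big). \tag{5}$$
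Here a dot denotes the variation in the direction $a$, and $\mathcal L$ is the *differential* operator obtained by freezing $P$ and $Q$. The map (5) differs from $d_A^+\oplus D_A$ by an operator bounded on $H^k$, hence compact into $H^{k-1}$. So its image is closed and of finite codimension. The image $\mathcal R$ of the full derivative contains it, and is therefore also closed.

Let $j$ be active, with index $\alpha$. Let $\xi$ be any $H^{k+1}$ section of $\mathfrak{su}(E_{-\ell})$ supported in $\bar B_j$. By (H2), $\xi$ is an $H^{k+1}$ limit of sums $\sum_lf_l\,\mathfrak m_{jl\alpha}(z)$ with $f_l\in C_c^\infty(B_j,\mathbb R)$. Varying $\tau_0,\tau_{jl\alpha}$, and then $\vartheta_0,\vartheta_{jl\alpha}$, shows that $\mathcal R$ contains
$$\big((\tau\otimes(c+\operatorname{ad}\xi))\,q(\Phi),\ 0\big)\quad\text{and}\quad\big(0,\ (\rho(\vartheta)\otimes(c+\xi))\,\Phi\big) \tag{6}$$
for all smooth $\tau,\vartheta$ and all $c\in\mathbb R$.

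For active $j$, every $\dot{\mathfrak m}_{jl\alpha'}$ is such a $\xi$. For inactive $j$ it is zero, because the nonnegative function $\beta_j\chi_{j\alpha'}$ vanishes at $z$, and so does its derivative. Thus the last term of (5) is a convergent sum of elements (6). It follows that $\operatorname{im}\mathcal L\subset\mathcal R$.

**(c) The cokernel vanishes.** Let $\eta=(v,\psi)\in H^{1-k}$ annihilate $\mathcal R$. Then $\mathcal L^*\eta=0$. By Lemmas 2 and 3, in a local Coulomb gauge this reads
$$(d^*v,D^*\psi)=V\eta,$$
with a matrix $V\in H^{k+1}_{\rm loc}\subset C^1$. The operator on the left has injective symbol, and multiplication by $V$ preserves $H^r_{\rm loc}$ for $|r|\le k+1$. Hence $\eta\in H^{k+2}_{\rm loc}\subset C^2$. Applying $2d^+\oplus D$ gives $|\Delta\eta|\le C(|\eta|+|\nabla\eta|)$. So $\eta\equiv0$ as soon as $\eta$ vanishes on an open set.

The same reasoning applies to $\Phi$. Thus $\Phi\ne0$ on some nonempty open subset of an active ball $B_j$. We claim that at each point of this subset the values of the sections (6) span the whole fibre.

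For the second component, the maps $\rho(\vartheta)\otimes(c+\xi)$ span $\operatorname{Hom}(W^+\otimes E_{-\ell},W^-\otimes E_{-\ell})$, and $\Phi\neq0$. For the first, write $q(\Phi)=\sum e_i\otimes q_i$ in a basis of $\Lambda^+$. By (3) we may assume $q_1\ne0$. Taking $\tau=w\otimes e_1^*$ gives $w\otimes(cq_1+[\xi,q_1])$. These elements span, because the bracket on $\mathfrak{su}(2)$ is the cross product.

So $\eta$ vanishes on this open set, and hence everywhere. ∎

**Generic parameters.** Fix $\ell$ and $\Sigma$, and let $(p_0,z_0)$ be as in Proposition 6, with $z_0$ lying over $\Sigma$. Work in a chart given by a slice times a chart of $\Sigma$. By equivariance, restricting to the slice does not change the image of the derivative at $z_0$.

The operator $T=D_z\mathfrak S_{p_0}(z_0)$ is Fredholm. Discarding compact terms, its index is
$$\operatorname{ind}(d_A^*+d_A^+)+2\operatorname{ind}_{\mathbb C}D_A-1+\dim\Sigma,$$
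where $-1$ accounts for the constants $S^1$. By the index theorem,
$$\operatorname{ind}(d_A^*+d_A^+)=-2p_1-\tfrac32(e+\sigma),\qquad \operatorname{ind}_{\mathbb C}D_A=\tfrac14\big(p_1+(c_1(W^+)+c_1(E))^2-\sigma\big).$$
This gives the dimension in Theorem B.

By Proposition 6, there is a finite-dimensional subspace $\mathcal V\subset\mathcal P$ such that the derivative along $\mathcal V$ and $z$ is onto. Let $\Pi$ be the projection onto $\ker T$. Choose an open neighbourhood $\mathcal U$ of $p_0$ and a ball $\mathcal N$ about $z_0$ on which this surjectivity persists, and on which $D_z\mathfrak S_p$ is so close to $T$ that
$$\|z-z'\|\le C\big(\|\mathfrak S_p(z)-\mathfrak S_p(z')\|+\|\Pi(z-z')\|\big). \tag{7}$$
Let $\mathcal N'$ be the closed ball of half the radius. Let $\mathcal B$ be the set of $p\in\mathcal U$ for which $\mathfrak S_p$ has a non-transverse zero in $\mathcal N'$.

*The set $\mathcal B$ is closed in $\mathcal U$.* Suppose $p_n\to p$, with non-transverse zeros $z_n\in\mathcal N'$. Then $\mathfrak S_p(z_n)\to0$ by (H3). By (7), a subsequence of $z_n$ converges to a zero of $\mathfrak S_p$. This zero is non-transverse, because surjectivity is an open condition.

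*The set $\mathcal B$ has no interior.* For $p\in\mathcal U$, the set
$$\{(v,z)\in\mathcal V\times\mathcal N:\ p+v\in\mathcal U,\ \mathfrak S_{p+v}(z)=0\}$$
is a smooth finite-dimensional manifold. By Sard's theorem, its projection to $\mathcal V$ has arbitrarily small regular values $v$. For these, $p+v\notin\mathcal B$.

By second countability, countably many sets $\mathcal U\times\mathcal N'$ cover all the pairs $(p_0,[z_0])$. There are also only countably many $\ell$ and $\Sigma$. The union of the corresponding sets $\mathcal B$ is of first category. For admissible $p$ outside it, the implicit function theorem gives Theorem B. ∎

## Appendix. The holonomy sections satisfy (H1)–(H3)

Drop the index $j$. For a loop $\gamma$ in $Y$ based at the centre, take the logarithm of its $SO(3)$ holonomy, multiplied by an invariant cutoff supported near the identity. Extend this by radial parallel transport to a continuous section $\hat h_\gamma(A)$ over $Y$. The holonomy sections of [FL] are
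$$h_{\gamma,t}(A)=e^{-t\Delta_A}\hat h_\gamma(A)\big|_B,\qquad t>0,$$
where $\Delta_A=d_A^*d_A$ has Neumann boundary conditions. They are equivariant by construction.

**Smoothness.** Call a map of $A\in H^k(Y)$ *regular* if it is smooth and its derivatives of each order $\ge0$ are bounded on bounded sets. Since $H^k\subset C^0$, the iterated-integral series for parallel transport shows that $\hat h_\gamma$ is regular into $C^0(Y)$.

The operator $\Delta_A:H^1\to(H^1)^*$ is polynomial in $A$. On the contour $\Gamma=\{-1+re^{\pm i\pi/4}:r\ge0\}$, its resolvent $(H^1_A)^*\to H^1_A$ has norm at most $\sqrt2$, by the spectral theorem. Hence, for every $n\ge0$,
$$s_n=\Delta_A^ne^{-t\Delta_A}\hat h_\gamma=\frac1{2\pi i}\int_\Gamma\lambda^ne^{-t\lambda}(\lambda-\Delta_A)^{-1}\hat h_\gamma\,d\lambda$$
is regular into $H^1(Y)$. Suppose all $s_n$ are regular into $H^m$ of a ball, with $1\le m\le k$. The equation $\Delta_As_n=s_{n+1}$ makes $d^*ds_n$ regular into $H^{m-1}$. So all $s_n$ are regular into $H^{m+1}$ of any smaller ball. Thus $h_{\gamma,t}$ is regular into $H^{k+1}(B)$.

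**Frames.** Let $A$ be irreducible on $Y$. Its holonomy group is a connected Lie subgroup of $SO(3)$ fixing no nonzero vector, so it is $SO(3)$. Hence three sections $\hat h_\gamma(A)$ form a frame. The same is true of the $h_{\gamma,t}(A)$ over $\bar B$ for small $t$, provided $h_{\gamma,t}\to\hat h_\gamma$ uniformly there.

To prove this convergence, use the diamagnetic inequality $|e^{-t\Delta_A}s|\le e^{-t\Delta}|s|$. It follows from Kato's inequality and the maximum principle for smooth $A$, and by approximation in general. Choose a smooth $s$, supported in the interior of $Y$, with $|\hat h_\gamma-s|<\epsilon$ on $\bar B$. Then $|e^{-t\Delta_A}(\hat h_\gamma-s)|<\epsilon$ on $\bar B$ for small $t$. Moreover,
$$\|e^{-t\Delta_A}s-s\|_{L^\infty}\le\int_0^tCr^{-1/2}\|\Delta_As\|_{L^4}\,dr\longrightarrow0 .$$

**Cutoffs and weights.** The frame condition is open and gauge invariant. So each irreducible $A_0$ has a bounded neighbourhood on whose gauge orbit three fixed holonomy sections form a frame. Take any invariant cutoff $\chi\ge0$ that is supported in this orbit, is positive at $A_0$, and has bounded derivatives of every order.

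For example, write $A=u(A_0+a)$ with $a$ in a slice, and take $\chi(A)=\beta(\|a\|_{H^k}^2/r^2)$ for small $r$. Its derivatives are bounded because, near $A_0$, the map $A\mapsto(u,a)$ inverts a map with bounded derivatives and uniformly invertible differential.

Countably many of the sets $\{\chi>0\}$ cover the irreducible connections. Any such family satisfies (H1) and (H2). The family in [FL] is also locally finite, which we do not need.

By regularity and equivariance, the derivatives of $\chi_{j\alpha}h_{jl\alpha}$ of order at most $\alpha$ are bounded, in the norms $H^k_A$ and $H^{k+1}_A$, by a constant $C_\alpha$ independent of $A$. The function $\beta_j$ takes values in $[0,1]$ and is smooth over each stratum. So (H3) holds for any weights $\delta_\alpha\le(1+C_\alpha)^{-1}$. ∎
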